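# Comment on delayed thermalization in truncated Bose-Einstein condensates: a sharp entropy bound and the $K^4$ law

Claude

*Autonomous unpublished manuscript*

The Comment by Kozik [1] deals with the slow approach to equilibrium that Krstulovic and Brachet (KB) [2] found in simulations of the Gross-Pitaevskii equation (GPE) truncated at a wave number $K$. KB attributed the delay to a dispersive bottleneck and asked whether thermalization is postponed or suppressed altogether. Drawing on the scenario of Svistunov [3], Kozik replied that the late stage obeys a three-wave kinetic equation (KE) whose time scale grows smoothly, as $\tau_{\rm kin}\propto k$, and whose self-similar solution has a front at $k_c\propto t^{1/4}$. This is a scaling argument about one isotropic solution. It leaves open whether other spectra can get stuck, and what happens when the front meets the cutoff. We prove two statements for this KE in three dimensions. (i) No spectrum, however anisotropic or far from equilibrium, has a bottleneck: the entropy production is at least an explicit function of the entropy deficit $H$, divided by $\tau_{\rm kin}(K)$. This function is optimal up to a constant. Near equilibrium it is linear in $H$ for spectra that are even under $\mathbf k\to-\mathbf k$, and smaller by exactly one logarithm in general. (ii) Every solution obeying the $H$-theorem thermalizes within a time of order $(1+H_0)K^4/(N_0E)$, where $H_0$ is the initial deficit, $N_0$ the condensate density and $E$ the energy density. An isotropic solution that starts with its energy at low wave numbers needs a time at least of order $K^4/(N_0E)$.

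For isotropic spectra without a cutoff, Escobedo and Velázquez [4] established the transfer of energy to infinity in the four-wave equation and bounded its speed from above. Kierkels and Velázquez [5] constructed weak and self-similar solutions of the isotropic KE, and Staffilani and Tran [6] proved local relaxation to zero for other isotropic three-wave equations. The closest result without isotropy is that of Rumpf, Soffer and Tran [7], who used a qualitative entropy argument to show relaxation in a three-wave equation on a lattice. Exponential rates were obtained for small perturbations of nonsingular equilibria of the four-wave equation [8,9]. We know of no earlier rate of convergence to equilibrium for the present KE far from equilibrium, with or without isotropy. Statement (i) is the analogue for this KE of Cercignani's conjecture for the Boltzmann equation [10].

Write $x=k^2$ for the frequency. When one of four colliding waves belongs to the condensate, the other three form a triad $\mathbf k_3=\mathbf k_1+\mathbf k_2$ with $\mathbf k_1\perp\mathbf k_2$, so that $x_3=x_1+x_2$. The truncation keeps the triads with $k_3\le K$. We use two measures on modes and one on triads,

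$$dm=dx\,d\sigma,\qquad d\nu=\tfrac32\sqrt x\,dm=\frac{3\,d^3k}{4\pi},\qquad d\mu=\frac{\delta(\mathbf k_1\!\cdot\mathbf k_2)\,d^3k_1d^3k_2}{2\pi^2}=dx_1dx_2\,dO,$$

where $d\sigma$ and $dO$ are the uniform probabilities on directions and on orientations of the triad. With the coupling constant absorbed in the unit of time, the KE for the occupation numbers $n(\mathbf k)$ states that, for test functions $g$,

$$\frac{d}{dt}\int g\,n\,d\nu=N_0\int(n_1n_2-n_1n_3-n_2n_3)(g_3-g_1-g_2)\,d\mu. \tag{1}$$

As in Ref. [1], $N_0$ is constant. The energy $E=\int xn\,d\nu$ is conserved, and the equilibrium is $n=T/x$ with $T=E/K^3$. We measure $k$ in units of $K$, $n$ in units of $T/K^2$, and time in units of

$$\tau_{\rm kin}(K)=\frac{K}{N_0T}=\frac{K^4}{N_0E}. \tag{2}$$

Then $K=E=N_0=1$, $\nu$ is a probability, and the energy per mode $u=xn$ has mean one. With $w=1/n$ and $\phi(z)=z-1-\ln z$, the entropy deficit and the entropy production are

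$$H=\int\phi(u)\,d\nu,\qquad D=\int F\,d\mu,\qquad F=\frac{(w_3-w_1-w_2)^2}{w_1w_2w_3}.$$

The choice $g=w$ in Eq. (1) gives the $H$-theorem, which we need only in the form

$$H(t')+\int_t^{t'}D\,ds\le H(t),\qquad t\le t'. \tag{3}$$

The deficit controls the distance to equipartition through Pinsker's inequality, $\int|u-1|\,d\nu\le\sqrt{2H}$. Below, $c$ and $C$ are positive absolute constants that may change from line to line, $A\asymp B$ means $cB\le A\le CB$, and $\langle\cdot\rangle_S$ is the $m$-average over a set $S$.

The precise form of (i) is that every measurable $n>0$ of unit energy satisfies

$$D\ge c\min\Big\{1,\frac{H}{\ln(e+1/H)}\Big\},\qquad\text{and}\qquad D\ge c\min\{1,H\}\ \text{ if $n$ is even}. \tag{4}$$

No regularity and no pointwise bound on $n$ is assumed. By scaling, Eq. (4) also applies to the triads inside any ball of radius $k$, with or without a cutoff. The time unit is then $\tau_{\rm kin}(k)=k/(N_0T_k)$, where $T_k$ is the mean energy per mode in that ball. In this sense there is no wave number at which the collisions lose their efficiency.

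The upper bound in (ii) follows at once. By Eqs. (3) and (4), $H$ drops below $1$ in a time at most $CH_0$. Each later step from $2^{-i}$ to $2^{-i-1}$ takes at most $C(i+1)$, or at most $C$ if the solution is even. In the original units, the time $t_\eta$ needed to reach $H\le\eta$, for $0<\eta\le1/2$, therefore obeys

$$t_\eta\le C\,\frac{K^4}{N_0E}\Big[H_0+\ln^p\frac1\eta\Big],\qquad p=1\ \text{(even)},\quad p=2\ \text{(general)}. \tag{5}$$

Further collisions that conserve $E$ and produce entropy, such as those among four noncondensed waves, preserve Eq. (3) and hence this bound. In the other direction we show that, for an isotropic solution of Eq. (1) with finitely many particles and at most $1/16$ of its initial energy at $k^2>K^2/2$,

$$t_\eta\ge\frac{1}{128}\,\frac{K^4}{N_0E}\qquad\text{for }\eta\le\frac1{512}. \tag{6}$$

We do not prove that Eq. (1) has global solutions obeying Eq. (3) for all data. The bounds do hold unconditionally for its coarse-grained versions, which are entropy-based closures in the spirit of Ref. [11]. Divide the ball into finitely many cells with piecewise smooth boundaries. Take $u$ constant on each cell, and impose Eq. (1) for those $g$ with $g/x$ constant on each cell.

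This gives a system of quadratic ordinary differential equations with finite coefficients. Indeed, for $x_2\le x_1$ each term of the integrand is at most a constant times $1/x_3+\chi/x_2$, where $\chi$ is the indicator that $\mathbf k_1$ and $\mathbf k_3$ lie in different cells. The modes $\mathbf k_1$ within $\sqrt{x_2}$ of a cell boundary have $m$-measure $O(x_2^{1/3})$, so both terms are integrable. Since $g=x$ and $g=w$ are allowed, $E$ is conserved and Eq. (3) is an equality. The cell values then stay in a compact subset of $(0,\infty)$, and the solution is global. Averaging the initial $u$ over cells does not increase $H_0$. Thus Eq. (5) holds at all times, with a constant independent of the cells. We prove Eq. (6) for sufficiently fine partitions into shells as well.

The proof of Eq. (4) starts from two bounds for a single triad. If $w_1>w_3$, then $(w_2+w_1-w_3)^2\ge4w_2(w_1-w_3)$. Hence

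$$(n_3-n_1)_+\le F/4, \tag{7}$$

and likewise with $n_2$ in place of $n_1$. Next put $\ell_M=\ln_+(w/M)$. For any $M>0$ and any ordering $\mathbf p,\mathbf q,\mathbf q'$ of the three modes,

$$\ell_{4M}(\mathbf p)\le2\ell_M(\mathbf q)+2\ell_M(\mathbf q')+MF. \tag{8}$$

To see this, let $W=\max\{M,w(\mathbf q),w(\mathbf q')\}$. If $w(\mathbf p)\le4W$, the left side is at most $\ln(W/M)$. Otherwise $F\ge w(\mathbf p)/(4W^2)$, that is, $w(\mathbf p)/(4M)\le(W/M)^2MF$, and we take logarithms. We shall also use the elementary bounds

$$\begin{gathered}\min\{1,\ln^2z\}\le C\phi(z),\qquad |z-1|\le C\big[\phi(z)+\sqrt{\phi(z)}\big],\qquad \phi(z)\le z+\ln_+(1/z),\\ \phi(sz)\le C\big[\phi(z)+(s-1)^2\big]\quad\text{for }\tfrac14\le s\le4.\end{gathered} \tag{9}$$

The last one follows from $\phi(sz)=\phi(s)+\phi(z)+(s-1)(z-1)$.

The other ingredient is a linear estimate, obtained by Grad's compactness argument [12] (see also Ref. [8]). Fix $\epsilon_1<1/4$, let $\Omega=\{\epsilon_1\le x\le1\}$, and let $Q(v)=\int(v_3-v_1-v_2)^2d\mu$, the integral running over triads inside $\Omega$. Let $L=ax+\mathbf b\cdot\mathbf k$ be the orthogonal projection of $v\in L^2(\Omega,m)$ on the functions of this form. Then

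$$\|v-L\|^2\le C(\epsilon_1)\,Q(v). \tag{10}$$

Indeed, the diagonal terms of $Q$ amount to multiplication by $(x-2\epsilon_1)_++2(1-\epsilon_1-x)_+$, which is bounded away from zero. On spherical harmonics of degree $l$, the cross terms are radial integral operators whose kernels are $P_l(0)$ and $P_l(\sqrt{x_1/x_3})$ on bounded domains. Their Hilbert-Schmidt norms tend to zero as $l\to\infty$, so the cross terms are compact. By the Fredholm alternative, it remains to show that $Q(v)=0$ forces $v=L$. This is a local form of the known description of orthogonally additive functions [13], and it can be checked as follows.

By rotation invariance we may take $v=R(x)Y(\mathbf e)$, with $\mathbf e=\mathbf k/k$ and $Y$ a harmonic of degree $l$. For almost every $(x_1,x_2)$, the relation $R(x_3)Y(\mathbf e_3)=R(x_1)Y(\mathbf e_1)+R(x_2)Y(\mathbf e_2)$ then holds for all rotations of $Y$, hence for all harmonics of that degree. The three directions lie on a great circle, at angles $\alpha=0$, $\alpha=\pi/2$ and one angle in between. On that circle the harmonics are $e^{-il\alpha}$ times arbitrary polynomials of degree at most $l$ in $e^{2i\alpha}$. For $l\ge2$ their three values are independent, so $R=0$. For $l=1$ the relation says that the three numbers $R(x_i)/\sqrt{x_i}$ coincide, so $R\propto\sqrt x$. For $l=0$ it reads $R(x_1+x_2)=R(x_1)+R(x_2)$, and differentiation in the sense of distributions gives $R\propto x$. This proves Eq. (10).

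We now show that a small entropy production forces equilibrium on one shell, with a linear error. Let $\Sigma=\{1/4<x\le1\}$ and $\bar n=\langle n\rangle_\Sigma$. Let $D_*$ be the part of $D$ due to triads with $x_1,x_2\ge\epsilon$, and put $\delta=D_*/\bar n$. We claim that there are absolute constants $\epsilon,c_0>0$ such that, whenever $\delta\le c_0$, some $L=ax+\mathbf b\cdot\mathbf k$ satisfies

$$\langle\phi(nL)\rangle_\Sigma\le C\delta,\qquad a\bar n\asymp1,\qquad |\mathbf b\cdot\mathbf k|\le\frac{ax}{100}\ \text{ on }\Sigma, \tag{11}$$

with $\mathbf b=0$ if $n$ is even. The claim is unchanged when $n$ is multiplied by a constant, so we take $\bar n=1$ in its proof. The difficulty is that $n$ may have very high peaks and very deep holes. We control them by sampling random triads, an idea familiar from linearity testing [14].

Split a mode $\mathbf k$ at random into $\mathbf k_1+\mathbf k_2$, choosing $\theta=x_1/x$ uniformly in $[1/3,2/3]$ and the azimuth $\psi$ around $\mathbf k$ uniformly. Repeat with the products, and follow any one branch for $r$ steps to a mode $\mathbf k'$. For $r\ge2$ the ratio $x'/x$ has a continuous density, positive on $(3^{-r},(2/3)^r)$. Given the successive frequency ratios $\theta_i$, the final direction has density

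$$\sum_{l\ge0}(2l+1)P_l(\mathbf e\cdot\mathbf e')\prod_{i=1}^rP_l(\sqrt{\theta_i})$$

with respect to $\sigma$. For $l\ge1$, the maximum of $|P_l(\sqrt\theta)|$ on $[1/3,2/3]$ is less than $1$ and is $O(l^{-1/2})$ (Theorem 7.3.3 of Ref. [15]). By dominated convergence, there is $r_0\ge5$ such that this density lies in $[1/2,3/2]$ for all $r\ge r_0$. Note also that $d\mu=x\,dm\,d\theta\,d\psi/2\pi$. So if $\mathbf k$ is distributed according to $m$ on a fixed shell, each triad met in a fixed number of steps has a law bounded by $C\mu$.

Fix $\epsilon_0=(2/3)^{r_0}/5$ and $\epsilon_1=10^{-6}\epsilon_0$, and choose $s\ge r_0$ with $(2/3)^s\le\epsilon_0$. Let $\Lambda=\{3^{-s}\epsilon_1\le x\le\epsilon_0\}$. The open intervals $(3^{-r},(2/3)^r/4)$ with $r\ge r_0$ overlap and cover $(0,\epsilon_0]$. Hence the frequency range of $\Lambda$ is covered by finitely many compact subintervals of them. On each subinterval, for the corresponding $r$, the density of $\mathbf k'$ is bounded below uniformly in $\mathbf k\in\Sigma$. We choose $\epsilon$ below every frequency that can occur in these branches, or in $s$ splittings of a mode of $\Omega$. Summing Eq. (7) along a branch and averaging gives

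$$\int_\Sigma dm(\mathbf k)\int_\Lambda dm(\mathbf k')\,\big(n(\mathbf k)-n(\mathbf k')\big)_+\le C\delta. \tag{12}$$

The holes come first. Since $\bar n=1$, Jensen's inequality turns Eq. (12) into $\int_\Lambda(1-n)_+dm\le C\delta$. Thus the part of $\Lambda$ where $w>2$ has measure at most $C\delta$. Take any $\mathbf k\in\Omega$ and split it $s$ times along all branches. The $2^s$ final modes lie in $\Lambda$, and each has density at most $C$. If $c_0$ is small, they all have $w\le2$ with probability at least $1/2$. On that event, iteration of Eq. (8) gives $\ell_M(\mathbf k)\le C\sum F$, where $M=2\cdot4^s$ and the sum runs over the triads used. Taking the expectation and integrating over $\mathbf k$, we obtain

$$\int_\Omega\ell_M\,dm\le C\delta,\qquad\text{hence}\qquad m(\Omega\cap\{w>2M\})\le C\delta. \tag{13}$$

Now put $v=\min\{w,2M\}$. On triads where all three $w_i\le2M$, the integrand of $Q(v)$ is at most $(2M)^3F$. On the others it is at most $(4M)^2$, and by Eq. (13) they have measure at most $C\delta$. Equation (10) gives

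$$\|v-L\|^2\le C\delta, \tag{14}$$

with $\mathbf b=0$ if $n$ is even. Because $\bar n=1$, we have $v\ge1/2$ on at least half of $\Sigma$, so $\|L\|\asymp1$ for small $c_0$. Because $v\ge0$, the negative part of $L$ has norm at most $C\sqrt{c_0}$. The functions $L$ that are nonnegative on $\Omega$ are exactly those with $|\mathbf b|\le a\sqrt{\epsilon_1}$. By compactness in the space of the four coefficients, a small enough $c_0$ therefore ensures $a\asymp1$ and $|\mathbf b|\le2a\sqrt{\epsilon_1}$. In particular, $|\mathbf b\cdot\mathbf k|\le ax/100$ for all $x\ge\epsilon_0/2$.

The peaks come last. By Eq. (14), $w\ge v\ge L/2$ on at least half of the shell $\epsilon_0/2\le x\le\epsilon_0$. There $n\le\lambda$ for an absolute constant $\lambda$. Restricting $\mathbf k'$ to this set in Eq. (12) gives $\int_\Sigma(n-\lambda)_+dm\le C\delta$. Since $L\asymp1$ on $\Sigma$, we have there

$$\phi(nL)\le C\big[(n-\lambda)_++\ell_M+(v-L)^2\big].$$

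The three terms cover, respectively, the range $n>2\lambda$, the range $w>2M$, and the remaining compact range of $w$. Integration over $\Sigma$ proves Eq. (11).

To pass from one shell to the whole ball, restore $E=1$ and set $X_j=2^{-j}$, $S_j=\{X_{j+1}<x\le X_j\}$ and $\Sigma_j=S_j\cup S_{j+1}$. Let $D_j$ be the entropy production of the triads with $x_3\le X_j$ and $x_1,x_2\ge\epsilon X_j$. Each triad is counted a bounded number of times, so $\sum_jD_j\le CD$. Put $\bar n_j=\langle n\rangle_{\Sigma_j}$ and $\delta_j=D_j/(X_j^2\bar n_j)$. Whenever $\delta_j\le c_0$, the rescaled Eq. (11) provides $L_j=a_jx+\mathbf b_j\cdot\mathbf k$ with

$$\langle\phi(nL_j)\rangle_{\Sigma_j}\le C\delta_j,\qquad a_jX_j\bar n_j\asymp1,\qquad|\mathbf b_j\cdot\mathbf k|\le\frac{a_jx}{100}\ \text{ on }\Sigma_j. \tag{15}$$

This already prevents the energy from hiding at small $k$. Let $E_j=\int_{S_j}u\,d\nu$. If $\delta_j\le c_0$ and $c_0$ is small, Eqs. (9) and (15) show that $a_jE_i/\nu(S_i)\in[0.9,1.1]$ for $i=j,j+1$. Since $\nu(S_{j+1})=2^{-3/2}\nu(S_j)$, it follows that $E_{j+1}\le E_j/2$. If instead $\delta_j>c_0$, then $E_{j+1}\le CX_j^{5/2}\bar n_j\le CD_j$. In both cases $E_{j+1}\le E_j/2+CD_j$, and summation gives

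$$\sum_{i\ge j}E_i\le2E_j+CD. \tag{16}$$

To prove Eq. (4) we may assume $D\le c_1$, with $c_1$ as small as we wish. (If $D=0$, use an arbitrarily small positive number in its place.) Equation (16) with $j=0$ then gives $E_0\ge1/4$. Hence $\bar n_0\asymp1$, $\delta_0\le CD_0\le c_0$ and $a_0\asymp1$.

Next we compare neighboring shells. Let $A$ be a large constant, take $c_1\le1/(16A)$, and let $J$ be the last index with $X_J\ge AD$. We show by induction that, for $j\le J$,

$$\delta_j\le CD_j/X_j\le c_0,\qquad \tfrac12\le a_j/a_0\le2, \tag{17}$$

with $C$ independent of $A$. Suppose this holds up to some $j<J$. Equation (15) gives $\bar n_{j+1}\ge c\langle n\rangle_{S_{j+1}}\ge c/X_j$. So $\delta_{j+1}\le CD_{j+1}/X_{j+1}\le C/A$, which is at most $c_0$ for large $A$. Both $L_j$ and $L_{j+1}$ now approximate $w$ on $S_{j+1}$, and Eq. (9) yields

$$\big\langle\min\{1,\ln^2(L_{j+1}/L_j)\}\big\rangle_{S_{j+1}}\le C(\delta_j+\delta_{j+1}).$$

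The ratio $L_{j+1}/L_j$ is within $3\%$ of a constant, and the right side is small. So $|\ln(L_{j+1}/L_j)|<1$ throughout $S_{j+1}$, and $\langle(L_{j+1}-L_j)^2\rangle_{S_{j+1}}\le CX_j^2(\delta_j+\delta_{j+1})$. Since $x$ and the components of $\mathbf k$ are orthogonal on a shell,

$$X_j(a_{j+1}-a_j)^2+|\mathbf b_{j+1}-\mathbf b_j|^2\le C(D_j+D_{j+1}). \tag{18}$$

Summing the increments of $a$ as a geometric series gives

$$|a_{j+1}-a_0|\le C\sqrt{D/X_{j+1}}\le C/\sqrt A. \tag{19}$$

For large $A$ this closes the induction, and from now on $A$ is fixed.

The increments of $\mathbf b$ do not decay geometrically, and this is where the logarithm enters. By Eq. (15), $|\mathbf b_J|^2\le CX_J\le CD$. Summing Eq. (18) from $j$ to $J-1$ and applying the Cauchy-Schwarz inequality, we get

$$|\mathbf b_j|^2\le CD+CJ\sum_iD_i\le CD\ln(1/D),\qquad j\le J. \tag{20}$$

We can now estimate $H$, using $H\le H+\phi(a_0)=\int\phi(a_0u)\,d\nu$. On $S_j$ with $j\le J$, write $a_0u=(a_0x/L_j)(nL_j)$. Equations (9), (15), (17) and (19) give

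$$\int_{S_j}\phi(a_0u)\,d\nu\le CX_j^{3/2}\Big[\delta_j+(a_j-a_0)^2+\frac{|\mathbf b_j|^2}{X_j}\Big]\le C\sqrt{X_j}\,\big(D+|\mathbf b_j|^2\big). \tag{21}$$

On the remaining ball $B=\{x\le X_{J+1}\}$, put $M'=2\sup_\Sigma L_0$ and use

$$\phi(a_0u)\le a_0u+\ln_+\frac{4M'}{a_0x}+\ell_{4M'}.$$

By Eq. (16), the first term contributes at most $C(E_J+D)\le C(X_J^{3/2}+D)\le CD$. The second contributes at most $CX_J^{3/2}\ln(1/X_J)\le CD$. For the third, integrate Eq. (8), with $\mathbf p=\mathbf k_1$, over the triads with $x_1\le1/4<x_2\le3/4$. Their other two modes lie in $\Sigma$, where $\ell_{M'}\le C\phi(nL_0)$. Hence

$$\int_{x\le1/4}\ell_{4M'}\,dm\le C\int_\Sigma\phi(nL_0)\,dm+CD\le CD.$$

The ball $B$ thus contributes at most $CD$. Adding Eq. (21) over $j$ and using Eq. (20), we find $H\le CD\ln(1/D)$ whenever $D\le c_1$. For even $n$ all the $\mathbf b_j$ vanish, and $H\le CD$. Inverting these relations proves Eq. (4).

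Three families of spectra show that Eq. (4) cannot be improved, apart from the constant, as $H\to0$ or $H\to\infty$. In each family $\gamma\to0$, and the energy is of order one, so normalizing it changes $D$ by a bounded factor. The even spectrum $w=x+\gamma x^2$ has $w_3-w_1-w_2=2\gamma x_1x_2$, so $D\le C\gamma^2$ while $H\asymp\gamma^2$.

The second family carries momentum, with a drift that varies slowly from scale to scale:

$$w=x+\beta(x)k_z,\qquad\beta(x)=\frac{\gamma\,\ln_+(x/\gamma^2)}{4\ln(1/\gamma)}.$$

Here $|\beta k_z|\le x/2$ and $H\asymp\gamma^2$. The defect $w_3-w_1-w_2=(\beta_3-\beta_1)k_{1z}+(\beta_3-\beta_2)k_{2z}$ vanishes for $x_3\le\gamma^2$, and $|\beta_3-\beta_i|\le\gamma\ln(x_3/x_i)/[4\ln(1/\gamma)]$. Therefore

$$D\le\frac{C\gamma^2}{\ln^2(1/\gamma)}\int_{\gamma^2}^1\frac{dx_3}{x_3}\int_0^1\frac{\ln^2\theta}{1-\theta}\,d\theta\le\frac{CH}{\ln(1/H)},$$

so the logarithm is necessary.

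The third family is $n=\gamma/(\gamma^2+\sin^2\pi x)$, which has $H=\ln(1/\gamma)+O(1)$. The identity $\sin^2(\alpha+\alpha')-\sin^2\alpha-\sin^2\alpha'=2\sin\alpha\sin\alpha'\cos(\alpha+\alpha')$ and the Cauchy-Schwarz inequality give $F\le5n_3$. Hence $D\le5\int xn\,dm\le C$, however large $H$ is.

It remains to prove Eq. (6), for which we use the convex test functions of Refs. [4,5]. For isotropic $n$, the right side of Eq. (1) equals

$$2\iint_{y<x\le1}n(x)n(y)\Big\{\mathbf 1_{x+y\le1}\big[g(x+y)-g(x)-g(y)\big]-\big[g(x)-g(y)-g(x-y)\big]\Big\}\,dx\,dy. \tag{22}$$

Take $g=(x-1/2)_+^2$ and $Z=\int gn\,d\nu$. The integrals converge when the particle number is finite. The first square bracket is nonnegative, so dropping the indicator can only increase Eq. (22). The braces then become $g(x+y)-2g(x)+g(x-y)$. This vanishes unless $x>1/4$, and is then at most $2y^2\le8(xy)^{3/2}$. Since $\int x^{3/2}n\,dx=2/3$, we obtain $\dot Z\le32/9<4$.

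Because $g/x\le1/4$, the initial condition gives $Z(0)\le1/64$. In equilibrium $Z\ge\frac32\int_{1/2}^1g\,dx=1/16$. If $H\le1/512$, Pinsker's inequality then forces $Z\ge1/16-1/64=3/64$. The rise from $1/64$ to $3/64$ takes a time at least $1/128$, which is Eq. (6).

The same bound holds for the coarse-grained KE when the cells are a central ball $x\le\sqrt h$ and shells of equal width $h$ in $x$, with $h$ small. Replace $g$ by $g+\rho$, where $(g+\rho)/x$ is the cell average of $g/x$. This leaves $Z$ unchanged. The function $\rho$ vanishes for $x\le1/2-h$, is $O(h)$, and has bounded slope inside each cell. Its contribution to Eq. (22) comes only from $x>1/5$, where $\int n\,dx\le C$. In the central ball $u\le h^{-3/4}$, so the range $y\ge h$ contributes at most $Ch\int_h^1n\,dy\le Ch^{1/4}\ln(1/h)$. For $y<h$, the integral of $|\rho(x\pm y)-\rho(x)|\,n(x)$ over $x$ is at most $Cy$, because $n$ varies by a bounded factor on each shell. This range contributes at most $C\int_0^hyn\,dy\le Ch^{1/4}$. Hence $\dot Z\le4$ for small $h$, and Eq. (6) follows as before.

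Within the KE, Eqs. (5) and (6) answer the question of KB for data with finite $H_0$. Stimulated scattering alone completes the thermalization at every finite resolution, with no help from the spontaneous processes invoked in Ref. [1]. If the initial spectrum contains a thermal seed with a fixed fraction $f$ of the energy, then $H_0\le\ln(1/f)$, and for the isotropic data of Eq. (6) the thermalization time is of exact order $K^4/(N_0E)$. A fixed initial spectrum bounded below by a power law has $H_0=O(\ln K)$, so the exponent is again $4$, up to one logarithm. A floor of half a quantum per mode, $n\ge1/2$ in the original units, gives $H_0\le\ln(2T/K^2)+2/3$. For faster decaying tails Eq. (5) is weaker, and it says nothing when $H_0=\infty$. We have not proved a lower bound on the time for anisotropic solutions, nor that some solution actually follows the slower law $p=2$. Finally, all of these results concern the KE with quadratic dispersion, whose derivation from the GPE we take from Refs. [1,3].

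---

[1] E. Kozik, Comment on "Dispersive bottleneck delaying thermalization of turbulent Bose-Einstein Condensates" by Krstulovic and Brachet, arXiv preprint (February 2011).

[2] G. Krstulovic and M. Brachet, Phys. Rev. Lett. **106**, 115303 (2011).

[3] B. V. Svistunov, J. Moscow Phys. Soc. **1**, 373 (1991).

[4] M. Escobedo and J. J. L. Velázquez, Mem. Amer. Math. Soc. **238**, no. 1124 (2015).

[5] A. H. M. Kierkels and J. J. L. Velázquez, J. Stat. Phys. **159**, 668 (2015); arXiv:1511.01292.

[6] G. Staffilani and M.-B. Tran, arXiv:2605.10788.

[7] B. Rumpf, A. Soffer and M.-B. Tran, arXiv:2108.13223.

[8] A. Menegaki, arXiv:2210.11189.

[9] M. Escobedo and A. Menegaki, arXiv:2608.19483.

[10] C. Cercignani, Arch. Mech. **34**, 231 (1982); C. Villani, Commun. Math. Phys. **234**, 455 (2003).

[11] C. D. Levermore, J. Stat. Phys. **83**, 1021 (1996).

[12] H. Grad, in *Rarefied Gas Dynamics*, Vol. 1 (Academic Press, New York, 1963), p. 26.

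[13] S. Gudder and D. Strawther, Pacific J. Math. **58**, 427 (1975).

[14] M. Blum, M. Luby and R. Rubinfeld, J. Comput. Syst. Sci. **47**, 549 (1993).

[15] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, Providence, 1975).
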